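\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\ab}[1]{\lvert\cdot\rvert^{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Descents of local Arthur packets]{Descents and complementary series of local Arthur packets for orthogonal groups}
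\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first Bessel descent of every local Arthur packet of a quasi-split $p$-adic orthogonal group. It is governed by the Arthur packet obtained by lowering the dimension of each representation of the Arthur $\SL_2$ by one. It is multiplicity free, and Arthur's characters on the two sides differ by symplectic root numbers. The main tool is a formula for the composition series at the end of a complementary series over an Arthur packet. As applications, we obtain branching laws for entire Arthur packets at the first descent, and a non-tempered form of the uniqueness of the generic member of a tempered packet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$. A local Arthur parameter of a classical group over $F$ is a sum
\[ \psi=\bigoplus_{b\geq 1}\phi_b\boxtimes S_b, \]
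where $\phi_b$ is a tempered representation of the Weil--Deligne group and $S_b$ is the $b$-dimensional irreducible representation of the Arthur $\SL_2$. For quasi-split groups, Arthur (\cite{Art13}) attached to $\psi$ a finite packet $\Pi_\psi$ of irreducible unitary representations, and to each $\pi\in\Pi_\psi$ a sign character $\ep_\pi$.

For general linear groups the packet is a single product of Speh representations, and two classical formulas describe its behavior. First, its highest shifted Bernstein--Zelevinsky derivative has parameter
\[ \psi^-:=\bigoplus_{b\geq 2}\phi_b\boxtimes S_{b-1}. \]
Second, if $u=\delta\boxtimes S_b$ is a Speh representation, then the end of the complementary series of $u$ has two constituents:
\begin{equation}\label{eq GL}
[u\ab{1/2}\times u\ab{-1/2}]=u^A+u^D .
\end{equation}
Here $u^A$ and $u^D$ are obtained by tensoring the parameter of $u$ with the standard representation of the Arthur $\SL_2$ and of the Deligne $\SL_2$, respectively. See \cite{Ber84,Tad87,LM14}. The purpose of this paper is to prove both formulas for orthogonal groups.

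The members of $\Pi_\psi$ and the intersections of packets can now be computed, by the work of M{\oe}glin, Xu and Atobe (\cite{Moe11,Xu17,Ato22a}) and, for even orthogonal groups, of Hazeltine, Liu and Lo (\cite{HLL26}). Less is known about their descents, which take the place of derivatives. The descents of a representation $\pi$ of $\OO(V)$ are its twisted Jacquet modules $J_W(\pi)$ of Bessel type, indexed by subspaces $W\subset V$ of odd codimension. The irreducible quotients of $J_W(\pi)$ are the subject of the Gan--Gross--Prasad problem. Descents were introduced by Ginzburg, Rallis and Soudry (\cite{GRS11}), and the first non-zero descent was determined for generic $L$-packets by Jiang and Zhang (\cite{JZ18}). In the non-tempered case, Gan, Gross and Prasad made a conjecture for the $L$-packet inside $\Pi_\psi$ (\cite[Conjecture 6.1]{GGP20}), and its existence part is treated by Chen, Chong and Wang (\cite{CCW26}). For the entire Arthur packet, the introduction of \cite{GGP20} asks for the total multiplicity and for the representations which contribute, and offers no prediction.

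Our first theorem answers this question at the first descent, for all $\psi$. In the statement, $\OO(V)$ and $\OO(W)$ are quasi-split and $\chi(\cdot,\cdot)$ is the root number \eqref{eq chi}. For odd-dimensional spaces the action of $-1$ is normalized as in \S\ref{sec towers}.

\begin{thm}[Theorem \ref{thm descent}]\label{thm intro 1}
Let $\psi$ be a local Arthur parameter of $\OO(V)$.
\begin{enumerate}
\item If $2\lfloor \dim W/2\rfloor<\dim\psi^-$, then $J_W(\pi)=0$ for all $\pi\in\Pi_\psi$.
\item If $\psi^-$ is a parameter of $\OO(W)$, then
\[ \bigoplus_{\pi\in\Pi_\psi}J_W(\pi)\cong\bigoplus_{\sigma\in\Pi_{\psi^-}}\sigma. \]
\item In Part (2), if $\sigma$ occurs in $J_W(\pi)$, then for each summand $\delta\boxtimes S_b$ of $\psi$ of good parity,
\[ \ep_\pi(\delta\boxtimes S_b)=\ep_\sigma(\delta\boxtimes S_{b-1})\prod_{b'\not\equiv b \bmod 2}\chi(\delta,\phi_{b'}), \]
where $\ep_\sigma(\delta\boxtimes S_0)=1$.
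\end{enumerate}
\end{thm}

If $\dim\psi^-$ is even, a space $W$ as in Part (2) exists. If it is odd, Theorem \ref{thm descent} gives the answer after adding a quadratic character to $\psi^-$. Part (1) is an instance of Jiang's conjecture on wavefront sets, whose upper bound is known for split groups and large $p$; see \cite{LS26} and the work of Atobe and Ciubotaru used there. The main content is in Parts (2) and (3), and there is no restriction on $p$.

Next we turn to complementary series. Let $u=\delta\boxtimes S_b$ be self-dual but not of good parity. Then $u\ab{x}\rtimes\pi$ is irreducible and unitary for $\pi\in\Pi_\psi$ and $0\leq x<1/2$. Socles and irreducibility for such induced representations are studied in \cite{Ato22b,BS25}. We determine all constituents at $x=1/2$. Let $\pi(\psi,\ep)$ be the sum of the members of $\Pi_\psi$ with character $\ep$. Define $\eta_u$ multiplicatively by $\eta_u(\delta\boxtimes S_{b'})=(-1)^{\min(b,b')}$, with $\eta_u=1$ on all other irreducible parameters.

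\begin{thm}[Theorem \ref{thm ends}]\label{thm intro 2}
The semisimplification of $u\ab{1/2}\rtimes\pi(\psi,\ep)$ is the sum of
\begin{enumerate}
\item the $\pi\in\Pi_{\psi\oplus u^A}$ with $\ep_\pi|_\psi=\ep$ and $\ep_\pi(u^A)=1$, and
\item the $\pi\in\Pi_{\psi\oplus u^D}$ with $\ep_\pi|_\psi=\ep\eta_u$ and $\ep_\pi(u^D)=\eta_u(\psi)$.
\end{enumerate}
\end{thm}

We now outline the proofs. Twisted endoscopy transports \eqref{eq GL} to orthogonal groups up to signs. We find the signs from the local intertwining relation and the fact that no Arthur packet contains another (\cite{HLLZ25,HLL26}). This gives Theorem \ref{thm intro 2}. It expresses a packet with a summand $\delta\boxtimes S_{b+1}$ through packets with smaller Arthur $\SL_2$. For $b\geq2$, the first descent $D$ fits into a commutative diagram
\[
\begin{tikzcd}
\pi \ar[r,mapsto] \ar[d,mapsto,"D"'] & u\ab{1/2}\rtimes\pi \ar[d,mapsto,"D"]\\
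D(\pi)\ar[r,mapsto] & u^-\ab{1/2}\rtimes D(\pi).
\end{tikzcd}
\]
The two rows are governed by the signs $\eta_u$ and $\eta_{u^-}$, and their ratio is exactly the change in a root number. This reduces Theorem \ref{thm intro 1} to parameters with all $b\leq2$. We deduce that case from the tempered Gan--Gross--Prasad theorem by an Euler characteristic computation.

We give two applications.
\begin{enumerate}
\item \emph{Branching laws for entire packets.} For $W$ as in Theorem \ref{thm intro 1}(2) and any Arthur parameter $\psi'$ of $\OO(W)$, the total Bessel multiplicity of $\Pi_\psi\times\Pi_{\psi'}$ is the intersection number $|\Pi_{\psi^-}\cap\Pi_{\psi'}|$ (Corollary \ref{cor branching}).
\item \emph{The most generic member.} Under a condition on determinants, exactly one member of $\Pi_\psi$ survives all successive first descents. Its character is a local form of Arthur's global sign character (Corollary \ref{cor generic}).
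\end{enumerate}

We point out the limits of these results. We treat quasi-split groups, and we do not solve the branching problem above the first descent. When several members of $\Pi_\psi$ share a character, we show that their descents are disjoint and determine their sum, but we do not give a rule for each one. We use Arthur's classification, whose status is described in \cite{AGIKMS24}.

Section \ref{sec prelim} fixes notation and lists the properties of Arthur packets that we use. Theorem \ref{thm intro 2} is proved in \S\ref{sec ends}. Section \ref{sec Bessel} develops general properties of descents. Theorem \ref{thm intro 1} is proved in \S\ref{sec descent}, and the applications are in \S\ref{sec appl}.

\section{Notation and preliminaries}\label{sec prelim}

\subsection{Towers of quadratic spaces}\label{sec towers}
Fix Witt towers $\VV$ and $\WW$ of quadratic spaces over $F$ with quasi-split orthogonal groups, one of even and one of odd dimensions, in either order. We assume that for $V\in\VV$ and $W\in\WW$, the larger space is the orthogonal sum of the smaller one, a line and hyperbolic planes. All definitions are symmetric in the two towers.

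We write $V_{+k}$ and $V_{-k}$ for $V$ with $k$ hyperbolic planes added or removed. Terms involving a space that does not exist are omitted. Put $n(V)=2\lfloor\dim V/2\rfloor$. The \emph{type} of $\VV$ is orthogonal for the even tower and symplectic for the odd tower. We let $\chi_\VV$ be the discriminant character for the even tower and the trivial character for the odd tower.

Normalized induction from $\GL_k(F)\times\OO(V)$ is denoted by $\tau\rtimes\pi$, and $r_k$ is the corresponding normalized Jacquet functor. For the hyperbolic plane we regard $\SO(V)=\GL_1(F)$ as a proper parabolic subgroup, so that $\OO(V)$ has no supercuspidal or discrete series representations.

If $\dim V$ is odd, then $\OO(V)=\SO(V)\times\{\pm1\}$. We extend an irreducible representation $\pi$ of $\SO(V)$ by letting $-1$ act by $\epsilon(\frac12,\lambda_\pi)$, where $\lambda_\pi$ is the infinitesimal parameter of $\pi$, a symplectic representation of $W_F$. Since $\epsilon(\frac12,\lambda\oplus\lambda^\vee)=\det\lambda(-1)$, these extensions fill out a union of Bernstein components, compatibly with parabolic induction and Jacquet functors. For odd $\dim V$, \emph{all representations of $\OO(V)$ are taken in these components}. The other extensions are their twists by $\det$.

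\subsection{Parameters and root numbers}
Let $WD_F=W_F\times\SL_2(\mathbb C)$. We identify an irreducible tempered representation $\delta=\rho\otimes S_a$ of $WD_F$ with a discrete series representation of a general linear group, and $v=\delta\boxtimes S_b$ with a Speh representation. The sign $\otimes$ refers to the Deligne $\SL_2$ and $\boxtimes$ to the Arthur $\SL_2$, and $S_0=0$. Thus for $u=\delta\boxtimes S_b$,
\[ u^A=\delta\boxtimes(S_{b+1}\oplus S_{b-1}),\qquad u^D=(\delta\otimes S_2)\boxtimes S_b,\qquad \delta\otimes S_2=\rho\otimes(S_{a+1}\oplus S_{a-1}). \]
Let $\Psi(\VV)$ be the set of Arthur parameters $\psi=\bigoplus\phi_b\boxtimes S_b$ of the type of $\VV$, of even dimension and with determinant $\chi_\VV$. Such a $\psi$ is a parameter of $\OO(V)$ for the $V\in\VV$ with $n(V)=\dim\psi$. An irreducible summand has \emph{good parity} if it is self-dual of the type of $\VV$, and $\psi$ has good parity if all its summands do. We write $\phi_\psi$ for the associated $L$-parameter, and
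\[ \phi_{\odd}=\bigoplus_{b\text{ odd}}\phi_b,\qquad \phi_{\even}=\bigoplus_{b\text{ even}}\phi_b. \]
These have the types of $\VV$ and of $\WW$, respectively.

For an orthogonal representation $M$ and a symplectic representation $N$ of $WD_F$, put
\begin{equation}\label{eq chi}
\chi(M,N)=\chi(N,M):=\epsilon(\tfrac12,M\otimes N)\,\det M(-1)^{\dim N/2}\,\epsilon(\tfrac12,\lambda_N)^{\dim M}\in\{\pm1\},
\end{equation}
where $\lambda_N$ is the infinitesimal parameter of $N$. This is multiplicative in each variable.

\begin{lemma}\label{lem chi}
We have $\chi(M,N)=1$ if $M$ or $N$ has the form $\tau\oplus\tau^\vee$. If $\delta$ and $\delta'$ are irreducible, tempered and self-dual of the same type, then $\chi(\delta\otimes S_2,\delta')=-1$ if and only if $\delta\cong\delta'$.
\end{lemma}
\begin{proof}
The first claim follows from $\epsilon(\frac12,Q\oplus Q^\vee)=\det Q(-1)$. For the second, put $Q=\delta\otimes\delta'$. For a representation $R$ of $W_F$, we have $\epsilon(\frac12,R\otimes S_n)=\epsilon(\frac12,R)^n\det(-\mathrm{Frob}\,|\,R^{I_F})^{n-1}$. It follows that
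\[ \epsilon(\tfrac12,Q\otimes S_2)=\det Q(-1)\cdot(-1)^{\dim Q^{WD_F}}. \]
Replacing $\delta\otimes S_2$ by $\delta\ab{1/2}\oplus\delta\ab{-1/2}$ removes the last sign and leaves the other factors of \eqref{eq chi} unchanged. Now use the first claim.
\end{proof}

\subsection{Local Arthur packets}
A \emph{character of $\psi$} is a function $\ep$ from the irreducible summands of $\psi$ of good parity to $\{\pm1\}$ such that $\ep(\psi)=1$. Here $\ep$ is extended multiplicatively to subrepresentations of $\psi$, with value $1$ on the other summands. We put $\ep(s_\psi)=\ep(\bigoplus_{b\text{ even}}\phi_b\boxtimes S_b)$. For the even tower, the characters $\ep_\pi$ are normalized by the Whittaker datum given by the Bessel character (\S\ref{sec Bessel}) for the line in the odd tower.

A \emph{splitting} of $\psi$ is a decomposition $\psi=\psi_1\oplus\psi_2$ with both $\psi_i$ of the type of $\VV$. For each splitting we define an element of the Grothendieck group,
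\[ \Theta(\psi_1,\psi_2)=\Theta(\psi_2,\psi_1):=\sum_{\pi\in\Pi_\psi}\ep_\pi(\psi_2)\,\ep_\pi(s_\psi)\,\pi. \]
By Fourier inversion, these elements determine the representations $\pi(\psi,\ep)$. We use the following known facts. For full even orthogonal groups, see the formulations in \cite[\S1]{AGIKMS24} and \cite[\S3]{HLL26}.

\begin{enumerate}
\item[(A1)] The packet $\Pi_\psi$ is multiplicity free (\cite{Moe11}) and consists of unitary representations. It contains the $L$-packet of $\phi_\psi$, with the characters pulled back from $\phi_\psi$. If $\psi$ is tempered, every character of $\psi$ occurs exactly once (\cite[Theorem 1.5.1, Proposition 7.4.1]{Art13}).
\item[(A2)] For a Speh representation $v$, the packet $\Pi_{\psi\oplus v\oplus v^\vee}$ consists of the summands of the $v\rtimes\pi$ with $\pi\in\Pi_\psi$, and their characters restrict to $\ep_\pi$. Also $v\rtimes\Theta(\psi_1,\psi_2)=\Theta(\psi_1\oplus v\oplus v^\vee,\psi_2)$. If $v$ is not of good parity, then $v\rtimes\pi$ is irreducible (\cite[\S2.4]{Art13}).
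\item[(A3)] Let $\widetilde\pi_{\psi_1}$ be the Whittaker normalized twisted character of the general linear group attached to $\psi_1$. Let $\psi_1,\psi_1',\psi_1''$ have the type of $\VV$ and the same determinant. If the twisted character induced from $\tau\boxtimes\widetilde\pi_{\psi_1}\boxtimes\tau^\vee$ is $\alpha\widetilde\pi_{\psi_1'}+\beta\widetilde\pi_{\psi_1''}$, then
\[ \tau\rtimes\Theta(\psi_1,\psi_2)=\alpha\,\Theta(\psi_1',\psi_2)+\beta\,\Theta(\psi_1'',\psi_2). \]
This combines the twisted and ordinary character relations (\cite[Theorems 2.2.1, 2.2.4]{Art13}) with the compatibility of transfer with parabolic induction.
\item[(A4)] Let $v$ be an irreducible summand of $\psi$ of good parity. For a representation $\pi$ and an $L$-parameter $\phi$, let
\[ R(s,\pi,\phi):v\ab{s}\rtimes\pi\to v\ab{-s}\rtimes\pi \]
be the standard intertwining operator multiplied by Arthur's normalizing factor for $\phi$. Up to a function depending only on $v$, this multiplier is
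\begin{equation}\label{eq normalization}
\gamma(s,\phi_v\otimes\phi)\,\frac{L(1+s,\phi_v\otimes\phi)}{L(1-s,\phi_v\otimes\phi)}.
\end{equation}
If $\pi\in\Pi_\psi$, then $R(s,\pi,\phi_\psi)$ is holomorphic at $s=0$, and its value there is the scalar $\ep_\pi(v)$. This is the local intertwining relation (\cite[Theorems 2.4.1, 2.4.4]{Art13}, \cite{AGIKMS24}).
\item[(A5)] If $\Pi_\psi\subseteq\Pi_{\psi'}$, then $\psi=\psi'$ (\cite[\S8]{HLLZ25}, \cite[Theorem 7.5]{HLL26}).
\end{enumerate}

\begin{lemma}\label{lem cancel}
For a Speh representation $v$, the map $X\mapsto v\rtimes X$ is injective on Grothendieck groups.
\end{lemma}
\begin{proof}
Let $M(\pi)$ be the standard module of an irreducible $\pi$, and let $\|\pi\|$ be the Euclidean norm of its Langlands exponent. Then $\pi-M(\pi)$ is a combination of standard modules of smaller norm, and the same holds for $v$. Hence $v\rtimes\pi$ equals $M(v)\rtimes M(\pi)$ plus standard modules of smaller norm. The term $M(v)\rtimes M(\pi)$ is a non-empty sum of standard modules of squared norm $\|v\|^2+\|\pi\|^2$. By (A2) for tempered parameters, these sums are disjoint for different $\pi$. So the terms of $X$ of largest norm do not cancel in $v\rtimes X$.
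\end{proof}

\section{Ends of complementary series}\label{sec ends}

In this section, $\psi\in\Psi(\VV)$ and $u=\delta\boxtimes S_b$ is irreducible and self-dual, of the type opposite to that of $\VV$. Both $u^A$ and $u^D$ then have good parity. Let $\eta=\eta_u$ be as in the introduction. The summands $\delta\boxtimes S_{b'}$ of $\psi$ with $b'\equiv b\bmod 2$ come in pairs, so only those with $b'\not\equiv b$ contribute to $\eta(\psi)$.

\begin{thm}\label{thm ends}\
\begin{enumerate}
\item For every splitting $\psi=\psi_1\oplus\psi_2$,
\[ u\ab{1/2}\rtimes\Theta(\psi_1,\psi_2)=\Theta(\psi_1\oplus u^A,\psi_2)+\eta(\psi_1)\,\Theta(\psi_1\oplus u^D,\psi_2). \]
\item The semisimplification of $u\ab{1/2}\rtimes\pi(\psi,\ep)$ is as described in Theorem \ref{thm intro 2}.
\item We have
\[ \{\pi\in\Pi_{\psi\oplus u^A}\mid\ep_\pi(u^A)=-1\}=\{\pi\in\Pi_{\psi\oplus u^D}\mid\ep_\pi(u^D)=-\eta(\psi)\}. \]
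For $\pi$ in this set, the restrictions to $\psi$ of its two characters differ by $\eta$.
\end{enumerate}
\end{thm}

We first compare characters across the induction.

\begin{lemma}\label{lem signs}
Let $\pi\in\Pi_\psi$ and let $\pi'$ be a constituent of $u\ab{1/2}\rtimes\pi$. If $\pi'\in\Pi_{\psi\oplus u^A}$, then its character in that packet restricts to $\ep_\pi$. If $\pi'\in\Pi_{\psi\oplus u^D}$, then its character in that packet restricts to $\ep_\pi\eta$.
\end{lemma}
\begin{proof}
Fix an irreducible summand $v=\rho'\otimes S_{a'}\boxtimes S_{b'}$ of $\psi$ of good parity. Put $\phi_x=\phi_\psi\oplus\phi_u\ab{x}\oplus\phi_u\ab{-x}$ and $R(s,x)=R(s,u\ab{x}\rtimes\pi,\phi_x)$. Up to a holomorphic function, $R(s,x)$ is the composite of three operators. The middle one is induced from $R(s,\pi,\phi_\psi)$. The outer ones are normalized operators for general linear groups between $u$ and $v$, at the points $s\pm x$. Normalized operators between unitary Speh representations are holomorphic for real part greater than $-1$ (\cite[I.10]{MW89}). So $R(s,x)$ is holomorphic for $s$ near $0$ and $|\mathrm{Re}\,x|<3/4$.

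For imaginary $x$, the representation $u\ab{x}$ is a Speh representation, and $R(0,x)=\ep_\pi(v)$ by (A2) and (A4). By analytic continuation, $R(0,1/2)=\ep_\pi(v)$. We have $\phi_{1/2}=\phi_{\psi\oplus u^A}$, and intertwining operators pass to subquotients. Hence $R(0,\pi',\phi_{\psi\oplus u^A})=\ep_\pi(v)$, and the first claim follows from (A4).

The parameters $\phi_{u^A}$ and $\phi_{u^D}$ have the same infinitesimal parameter, and so give the same $\gamma$-factors. By \eqref{eq normalization}, the two normalizations differ at $s=0$ by $(-1)^{n_A-n_D}$, where $n_A$ and $n_D$ are the orders of the poles of $L(s,\phi_v\otimes\phi_{u^A})$ and $L(s,\phi_v\otimes\phi_{u^D})$ at $s=1$. The $L$-factor of $\rho_0\otimes S_i\boxtimes S_j$ has a pole at $s=1$ exactly when $\rho_0$ is trivial and $j-i$ is even and positive. That pole is simple.

Write $\delta=\rho\otimes S_a$. If $\rho'\not\cong\rho$, then $n_A=n_D=0$. Suppose $\rho'\cong\rho$. Since $u$ and $v$ have opposite types, $j-i$ is odd for all $S_i\subset S_a\otimes S_{a'}$ and $S_j\subset S_b\otimes S_{b'}$. Writing $[P]\in\{0,1\}$ for the truth value of $P$, the pair $(i,j)$ contributes
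\[ [j\geq i+1]+[j\geq i+3]\ \text{ to } n_A,\qquad [j\geq i+3]+[i\geq2]\,[j\geq i+1]\ \text{ to } n_D. \]
The difference is $[i=1]$. Therefore $n_A-n_D$ is $\min(b,b')$ if $a=a'$ and $0$ otherwise, so $(-1)^{n_A-n_D}=\eta(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ends}]
By \eqref{eq GL} and the irreducibility of unitary induction (\cite{Ber84}), the representation $u\ab{1/2}\times\pi_{\psi_1}\times u\ab{-1/2}$ of the general linear group has exactly two constituents. Their parameters are $\psi_1\oplus u^A$ and $\psi_1\oplus u^D$, so they are self-dual and non-isomorphic. The twisting involution acts on each by its normalized action times a sign. By (A3),
\begin{equation}\label{eq unknown signs}
u\ab{1/2}\rtimes\Theta(\psi_1,\psi_2)=\sum_{C\in\{u^A,u^D\}}\alpha_C(\psi_1)\,\Theta(\psi_1\oplus C,\psi_2),
\end{equation}
with signs $\alpha_C(\psi_1)$ that depend neither on $\psi_2$ nor on the choice of $\VV$ among towers of its type.

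Fix $C$, and put $\eta_C=1$ if $C=u^A$ and $\eta_C=\eta$ if $C=u^D$. By (A5), some $\pi'\in\Pi_{\psi\oplus C}$ lies outside the other packet in \eqref{eq unknown signs}. Let $m$ be its multiplicity in $\bigoplus_{\pi\in\Pi_\psi}u\ab{1/2}\rtimes\pi$. By Lemma \ref{lem signs}, every $\pi$ that contributes to $m$ has $\ep_\pi=\ep_{\pi'}\eta_C$ on $\psi$. Comparing the coefficients of $\pi'$ in \eqref{eq unknown signs} gives
\[ m\,\eta_C(\psi_2)\,\eta_C(s_\psi)=\alpha_C(\psi_1)\,\ep_{\pi'}(s_C). \]
Dividing by the same equation for the splitting $(0,\psi)$, we find $\alpha_C(\psi_1)=\alpha_C(0)\eta_C(\psi_1)$. Now take $\psi=0$ in a split tower. Then $\ep_{\pi'}(s_C)$ is either an empty product or $\ep_{\pi'}(C)=1$. Hence $\alpha_C(0)=m>0$, which proves (1).

There is a second identity like (1), in which $C$ is added to $\psi_2$ instead of $\psi_1$. Passing to it multiplies the coefficient of $\pi\in\Pi_{\psi\oplus u^A}$ by $\ep_\pi(u^A)$, and that of $\pi\in\Pi_{\psi\oplus u^D}$ by $\eta(\psi)\ep_\pi(u^D)$. Half the difference of the two identities is
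\[ 0=\sum_{\ep_\pi(u^A)=-1}\ep_\pi(\psi_2)\ep_\pi(s_{\psi\oplus u^A})\,\pi+\eta(\psi_1)\sum_{\ep_\pi(u^D)=-\eta(\psi)}\ep_\pi(\psi_2)\ep_\pi(s_{\psi\oplus u^D})\,\pi. \]
Both packets are multiplicity free, so the two index sets coincide. Varying $\psi_2$ gives the relation between the characters. This is (3).

Finally, take half the sum of the two identities. If $\ep_\pi(u^A)=1$, then $\ep_\pi(s_{\psi\oplus u^A})=\ep_\pi(s_\psi)$. If $\ep_\pi(u^D)=\eta(\psi)$, then $\ep_\pi(s_{\psi\oplus u^D})=\ep_\pi(s_\psi)\eta(\psi)^{b+1}$. Moreover $\eta(s_\psi)=\eta(\psi)^b$. Thus $u\ab{1/2}\rtimes\Theta(\psi_1,\psi_2)$ equals
\[ \sum_{\ep_\pi(u^A)=1}\ep_\pi(\psi_2)\,\ep_\pi(s_\psi)\,\pi+\sum_{\ep_\pi(u^D)=\eta(\psi)}(\ep_\pi\eta)(\psi_2)\,(\ep_\pi\eta)(s_\psi)\,\pi, \]
and Fourier inversion in $\psi_2$ gives (2).
\end{proof}

\section{Bessel descents}\label{sec Bessel}

\subsection{Definition and Mackey theory}
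Let $V\in\VV$ and $W\in\WW$. Suppose first that $\dim V>\dim W$, and write $V=X\oplus Fe\oplus W\oplus X^*$ with $X$ and $X^*$ isotropic and in duality. Let $U$ be the unipotent radical of the stabilizer of a full flag in $X$, and let $\xi$ be its Bessel character, which is fixed by $\OO(W)$ (\cite[\S12]{GGP12}). For smooth representations $\pi$ of $\OO(V)$ and $\sigma$ of $\OO(W)$, put
\[ J_W(\pi)=\pi_{U,\xi},\qquad J_V(\sigma)=\text{c-ind}_{\OO(W)U}^{\OO(V)}(\sigma\otimes\xi^{-1}). \]
If $X=0$, then $J_W$ is restriction. The characters $\xi^{\pm1}$ are conjugate by an element centralizing $\OO(W)$. When the target space has odd dimension, we project to the components fixed in \S\ref{sec towers}. By symmetry, $J_W(\pi)$ is now defined for all $V$ and $W$, and it is exact in $\pi$. Frobenius reciprocity gives natural isomorphisms of coinvariants
\begin{align}
(J_W(\pi)\otimes\sigma)_{\OO(W)}&\cong(\pi\otimes J_V(\sigma))_{\OO(V)},\label{eq adj 1}\\
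(\pi\otimes(\tau\rtimes\pi'))_{\OO(V)}&\cong(r_k(\pi)\otimes\tau\otimes\pi')_{\GL_k(F)\times\OO(V_{-k})}.\label{eq adj 2}
\end{align}

We need the following results on $m(\pi,\sigma):=\dim\Hom_{\OO(W)}(J_W(\pi),\sigma)$.

\begin{thm}\label{thm GGP}
Let $\pi$ and $\sigma$ be irreducible.
\begin{enumerate}
\item We have $m(\pi,\sigma)\leq1$ (\cite{AGRS10}, \cite[\S15]{GGP12}), and $\bigoplus_i\Ext^i(J_W(\pi),\sigma)$ is finite-dimensional (\cite{Pra18}).
\item If $\pi$ and $\sigma$ are tempered with parameters $\phi$ and $\phi'$, then $m(\pi,\sigma)=1$ if and only if $\ep_\pi=\chi(\cdot,\phi')$ and $\ep_\sigma=\chi(\cdot,\phi)$ (\cite{Wal12}, and \cite[\S5]{AG17} for full orthogonal groups).
\item If $\pi$ and $\sigma$ are tempered, then $\Ext^i(J_W(\pi),\sigma)=0$ for $i>0$ (\cite{Che23}).
\end{enumerate}
\end{thm}

In Part (2), the last factor of \eqref{eq chi} accounts for the action of $-1$ on the odd-dimensional side. For a smooth representation $\tau$ of $\GL_k(F)$, let $\tau^{(i)}$ be its normalized $i$-th Bernstein--Zelevinsky derivative, and put $\tau^{[i]}=\tau^{(i)}\ab{1/2}$.

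\begin{prop}\label{prop Mackey}
For smooth $\tau$ and $\pi$, the representation $J_W(\tau\rtimes\pi)$ has a functorial filtration with successive quotients
\[ \tau^{[k-j]}\rtimes J_{W_{-j}}(\pi),\qquad 0\leq j\leq k, \]
in which the term $j=k$ is the top quotient.
\end{prop}
\begin{proof}
If $\dim W<\dim V+2k$, this is \cite[Theorem 5.1]{GRS11}, with the term involving the mirabolic subgroup refined by the Bernstein--Zelevinsky filtration. That theorem is stated for special orthogonal groups. Its proof stratifies the isotropic $k$-planes in $V_{+k}$ by the rank of their pairing with $X\oplus Fe$. The strata are stable under all of $\OO(W)U$, so the proof applies to full orthogonal groups and is functorial. The closed stratum of rank $0$ gives the term $j=k$.

In general, choose an irreducible supercuspidal $\tau_0$ of degree larger than $k$ and $\dim W$. The known case gives $J_{W_{-j}}(\tau_0\rtimes\pi')\cong J_{W_{-j}}(\pi')$ for all $\pi'$ and $j\geq0$. Also $\tau_0\times\tau\cong\tau\times\tau_0$, functorially in $\tau$. Hence $J_W(\tau\rtimes\pi)\cong J_W(\tau\rtimes(\tau_0\rtimes\pi))$, and the known case applies to the right side.
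\end{proof}

\subsection{First descents}
We say that $\pi$ has \emph{no descent below $W$} if $J_{W_{-j}}(\pi)=0$ for all $j>0$.

\begin{lemma}\label{lem Leibniz}
Let $v$ be a Speh representation, $k=\dim v^-$ and $s\in\mathbb R$. Then $J_{W_{+k}}(v\ab{s}\rtimes\pi)$ has a filtration in which one quotient is $v^-\ab{s}\rtimes J_W(\pi)$ and the others are induced from the $J_{W_{-j}}(\pi)$ with $j>0$. If $\pi$ has no descent below $W$, then $v\ab{s}\rtimes\pi$ has no descent below $W_{+k}$, and
\[ J_{W_{+k}}(v\ab{s}\rtimes\pi)\cong v^-\ab{s}\rtimes J_W(\pi). \]
\end{lemma}
\begin{proof}
The highest non-zero $v^{[i]}$ is $v^-$. Apply Proposition \ref{prop Mackey}.
\end{proof}

The next lemma is a local form of the tower property in \cite{GRS11}. We derive it by exchanging the roles of the two groups, as in \cite[\S15]{GGP12}.

\begin{lemma}\label{lem Jacquet}
Suppose that $\pi$ has no descent below $W$. Then $r_k(\pi)$ has no descent below $W_{-k}$, and
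\[ r_k(J_W(\pi))\cong\ab{1/2}\otimes J_{W_{-k}}(r_k(\pi)), \]
where the twist is on $\GL_k(F)$.
\end{lemma}
\begin{proof}
The first claim for a given $k$ follows from the second, applied to the spaces $W_{-j}$ with $j>0$. We prove the second by induction on $k$. Thus $J_{W_{-k}}(r_j(\pi))=0$ for $0\leq j<k$. Let $\tau\boxtimes\sigma$ be a smooth representation of $L=\GL_k(F)\times\OO(W_{-k})$. By \eqref{eq adj 1} and \eqref{eq adj 2},
\[ (r_k(J_W(\pi))\otimes\tau\otimes\sigma)_L\cong(\pi\otimes J_V(\tau\rtimes\sigma))_{\OO(V)}. \]
Filter $J_V(\tau\rtimes\sigma)$ by Proposition \ref{prop Mackey}. By \eqref{eq adj 1} and \eqref{eq adj 2} again, the $j$-th quotient contributes the coinvariants of $J_{W_{-k}}(r_j(\pi))\otimes\tau^{[k-j]}\otimes\sigma$. These vanish for $j<k$. Since coinvariants are right exact, we obtain a natural isomorphism
\[ (r_k(J_W(\pi))\otimes\tau\otimes\sigma)_L\cong(J_{W_{-k}}(r_k(\pi))\otimes\tau\ab{1/2}\otimes\sigma)_L. \]
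Take $\tau\boxtimes\sigma$ to be the Hecke algebra of $L$.
\end{proof}

\begin{lemma}\label{lem semisimple}
If $\pi$ is irreducible and unitary and has no descent below $W$, then $J_W(\pi)$ is semisimple.
\end{lemma}
\begin{proof}
It suffices to show that each Bernstein component of $J_W(\pi)$ has finite length, and that $J_W(\pi)$ embeds in a product of irreducible representations.

We prove the first statement by induction on $\dim W$, for any $\pi$ of finite length with no descent below $W$. A supercuspidal component has finite length by Theorem \ref{thm GGP}(1). For any other component, some $r_k$ with $k>0$ is non-zero on all of its irreducible objects and maps it into finitely many components. Lemma \ref{lem Jacquet} and the induction hypothesis then bound the length.

For the second statement, suppose first that $\dim W>\dim V$. Then $J_W(\pi)$ has countable dimension and lies in the unitary induction of $\pi\otimes\xi^{-1}$. A direct integral decomposition gives the embedding.

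If $\dim W<\dim V$, choose $n>\dim V$ and a supercuspidal Bernstein component $\mathfrak s$ of $\GL_n(F)$ with $\mathfrak s^\vee\neq\mathfrak s$. Let $r^{\mathfrak s}$ be $r_n$ followed by the projection to $\mathfrak s$. For $\tau$ in $\mathfrak s^\vee$, Proposition \ref{prop Mackey} gives $J_V(\tau\rtimes\sigma)\cong\tau^{(n)}\otimes J_V(\sigma)$. Arguing as in Lemma \ref{lem Jacquet}, we get
\[ r^{\mathfrak s}(J_{W_{+n}}(\pi))\cong\Gamma\boxtimes J_W(\pi), \]
where $\Gamma\neq0$ is the $\mathfrak s$-component of the Gelfand--Graev representation. By the first case, $J_{W_{+n}}(\pi)$ embeds in a product of irreducible representations. The functor $r^{\mathfrak s}$ is exact, and it commutes with products by Bernstein's second adjointness. By the geometric lemma, $r^{\mathfrak s}(\tau\rtimes\sigma)=\tau\boxtimes\sigma$ for irreducible $\tau$ in $\mathfrak s$ and irreducible $\sigma$. So $r^{\mathfrak s}$ takes an irreducible representation to an irreducible one or to zero. Thus $\Gamma\boxtimes J_W(\pi)$ embeds in a product of irreducible representations, and hence so does $J_W(\pi)$.
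\end{proof}

The last lemma is standard (compare \cite{MW12,Che23}).

\begin{lemma}\label{lem standard}
If $\tau$, $\pi_t$ and $\sigma$ are irreducible and tempered, then $\Ext^i(J_W(\tau\ab{1/2}\rtimes\pi_t),\sigma)$ has dimension $m(\pi_t,\sigma)$ for $i=0$ and vanishes for $i>0$.
\end{lemma}
\begin{proof}
In Proposition \ref{prop Mackey}, the term $j=0$ is $J_W(\pi_t)$. For $j>0$, the factor on $\GL_j(F)$ has positive central exponents. The Jacquet module of $\sigma$ along the opposite parabolic subgroup has non-positive central exponents. By second adjointness, the terms with $j>0$ have no $\Ext$ with $\sigma$. Now apply Theorem \ref{thm GGP}(3).
\end{proof}

\section{Descents of local Arthur packets}\label{sec descent}

\subsection{Statement of the theorem}
For $\psi\in\Psi(\VV)$, the parameter $\psi^-$ has the type of $\WW$.

\begin{defn}
We call $\psi$ \emph{adapted} if $\dim\psi^-$ is odd or $\det\psi^-=\chi_\WW$. In that case, let $\phi_0$ be the character $\chi_\WW\det\psi^-$ if $\dim\psi^-$ is odd, and let $\phi_0=0$ otherwise. Put
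\[ \psi^\flat=\psi^-\oplus\phi_0\in\Psi(\WW). \]
Let $W_\psi\in\WW$ be the space with $n(W_\psi)=\dim\psi^\flat$, and write $D=J_{W_\psi}$.

For a character $\ep$ of $\psi^\flat$, define $\ep^\sharp$ on the summands of good parity of $\psi\oplus\phi_0\boxtimes S_2$ by
\[ \ep^\sharp(\delta\boxtimes S_b)=\ep(\delta\boxtimes S_{b-1})\cdot\begin{cases}\chi(\delta,\phi_{\odd})&\text{if $b$ is even},\\ \chi(\delta,\phi_{\even}\oplus\phi_0)&\text{if $b$ is odd},\end{cases} \]
where $\ep(\delta\boxtimes S_0)=1$. We call $\ep$ \emph{admissible} if $\ep^\sharp(\phi_0\boxtimes S_2)=1$. This is automatic when $\phi_0=0$.
\end{defn}

If $\WW$ is the odd tower, every $\psi$ is adapted. If $\WW$ is the even tower, any given $\psi$ is adapted for a suitable discriminant of $\WW$.

\begin{thm}\label{thm descent}
Let $\psi\in\Psi(\VV)$.
\begin{enumerate}
\item If $W\in\WW$ and $n(W)<\dim\psi^-$, then $J_W(\pi)=0$ for all $\pi\in\Pi_\psi$.
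\item If $\psi$ is adapted, then for each character $\ep$ of $\psi$,
\[ D(\pi(\psi,\ep))\cong\bigoplus\sigma, \]
where $\sigma$ runs over the members of $\Pi_{\psi^\flat}$ such that $\ep_\sigma$ is admissible and $\ep_\sigma^\sharp|_\psi=\ep$.
\end{enumerate}
\end{thm}

If $\ep_\sigma$ is admissible, then $\ep_\sigma^\sharp(\psi)=1$. So each such $\sigma$ occurs in $D(\pi)$ for exactly one $\pi\in\Pi_\psi$, and Theorem \ref{thm intro 1} is the case $\phi_0=0$. Part (1) implies that the members of $\Pi_\psi$ have no descent below $W_\psi$. By Lemma \ref{lem semisimple}, it is then enough to prove that $D(\pi)$ has finite length and that (2) holds in the Grothendieck group.

\subsection{Parameters with $b\leq2$}
In this subsection, $\psi=\phi_1\oplus\phi_2\boxtimes S_2$ has good parity. For a set $I$ of irreducible summands of $\phi_2$, put $\phi_I=\bigoplus_{\delta\in I}\delta$. Let $\tau_I$ be the tempered representation of a general linear group with parameter $\phi_2-\phi_I$, and let $m_\delta$ be the multiplicity of $\delta$ in $\phi_2$.

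\begin{lemma}\label{lem b=2}
Let $\pi\in\Pi_\psi$ and $I=\{\delta\subset\phi_2\mid\ep_\pi(\delta\boxtimes S_2)=-1\}$. Then $\pi$ is the Langlands quotient of $\tau_I\ab{1/2}\rtimes\pi_t$, where $\pi_t$ is tempered with parameter $\phi_1\oplus\phi_I\otimes S_2$. The character of $\pi_t$ agrees with $\ep_\pi$ on the summands of $\phi_1$, and $\ep_{\pi_t}(\delta\otimes S_2)=(-1)^{m_\delta}$ for $\delta\in I$.
\end{lemma}
\begin{proof}
For $\delta\in I$, apply Theorem \ref{thm ends}(3) with $u=\delta$. It places $\pi$ in the packet where one copy of $\delta\boxtimes S_2$ is replaced by $\delta\otimes S_2$. The new character is $(-1)^{m_\delta}$ on $\delta\otimes S_2$, is $+1$ on the remaining copies of $\delta\boxtimes S_2$, and is unchanged on the other summands. Doing this for each $\delta\in I$ reduces us to $I=\emptyset$.

In that case, by (A1), a member $\pi_L$ of the $L$-packet of $\phi_\psi$ has character $\ep_\pi$. We claim that $\pi=\pi_L$. Order the summands $\rho\otimes S_{a_i}\boxtimes S_{b_i}$ by increasing $a_i$, and put $d_i=\min(a_i,b_i)\leq2$. M{\oe}glin labels the members of $\Pi_\psi$ by data $(l_i,\eta_i)$ with $0\leq l_i\leq d_i/2$ and $\eta_i=\pm1$, where $\eta_i=1$ if $2l_i=d_i$. The value of the character on the $i$-th summand is $(-1)^{l_i}\eta_i^{d_i}$ times a sign depending only on $\psi$ and the order (\cite[\S8]{Xu17}). So $\pi$ and $\pi_L$ have the same $\eta_i$ when $d_i=1$, and the same $l_i$ when $d_i=2$. In the latter case $l_i=1$ for $\pi_L$, by the criterion $(L)$ for membership in the $L$-packet (\cite[Theorem 1.3(2)]{HLL26} and the remark following it). Hence the two sets of data agree.
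\end{proof}

\begin{lemma}\label{lem necessary}
Suppose that $\psi$ is adapted, $\pi\in\Pi_\psi$, and $\sigma\in\Pi_{\psi^\flat}$ is a quotient of $D(\pi)$. Then $\ep_\sigma$ is admissible and $\ep_\sigma^\sharp|_\psi=\ep_\pi$.
\end{lemma}
\begin{proof}
The parameter $\psi^\flat=\phi_2\oplus\phi_0$ is tempered. By Lemmas \ref{lem b=2} and \ref{lem standard}, we have $m(\pi_t,\sigma)=1$. Theorem \ref{thm GGP}(2) and Lemma \ref{lem chi} give, for $\delta\subset\psi^\flat$ and $\delta'\subset\phi_1$,
\[ \ep_\sigma(\delta)=\chi(\delta,\phi_1)(-1)^{[\delta\in I]},\qquad \ep_\pi(\delta')=\chi(\delta',\phi_2\oplus\phi_0). \]
Thus $\ep_\sigma^\sharp|_\psi=\ep_\pi$. If $\phi_0\in I$, then
\[ (-1)^{m_{\phi_0}}=\ep_{\pi_t}(\phi_0\otimes S_2)=\chi(\phi_0\otimes S_2,\phi_2\oplus\phi_0)=(-1)^{m_{\phi_0}+1}, \]
which is absurd. So $\phi_0\notin I$, and $\ep_\sigma$ is admissible.
\end{proof}

Write $\Sigma_\psi=\bigoplus_{\pi\in\Pi_\psi}\pi$. For an irreducible representation $\tau$ of $\GL_k(F)$, the \emph{$\tau$-part} of a representation $\pi$ is the sum, with multiplicities, of the $\pi'$ such that $\tau\boxtimes\pi'$ is a constituent of $r_k(\pi)$.

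\begin{prop}\label{prop first}
Suppose that $\phi_2$ is multiplicity free and that $\Sigma_\psi$ has no descent below $W$. Put $J=J_W(\Sigma_\psi)$.
\begin{enumerate}
\item Let $\delta$ be a unitary discrete series representation of $\GL_k(F)$ and $y\leq0$. The $\delta\ab{y}$-part of $J$ is zero unless $y=0$ and $\delta\subset\phi_2$. In that case it is $J_{W_{-k}}(\Sigma_{\psi-\delta\boxtimes S_2})$.
\item Every constituent $\sigma$ of $J$ is tempered, and its parameter $\phi_\sigma$ contains $\phi_2$.
\item A discrete series representation $\sigma$ occurs in $J$ if and only if $\phi_2\subset\phi_\sigma$ and $\ep_\sigma=\chi(\cdot,\phi_1)$ on the summands of $\phi_\sigma-\phi_2$. It then occurs once.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\Sigma_\psi=\Theta(\phi_1,\phi_2\boxtimes S_2)$. Apply Theorem \ref{thm ends}(1) in the second variable, once for each $u=\delta\subset\phi_2$. All the signs $\eta_u$ that occur are $1$, so
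\begin{equation}\label{eq expansion}
\Sigma_\psi=\sum_{K}(-1)^{|K|}\,\tau_K\ab{1/2}\rtimes\Theta(\phi_1,\phi_K\otimes S_2),
\end{equation}
where $K$ runs over the sets of irreducible summands of $\phi_2$.

Let $\pi_t$ be tempered. By the geometric lemma and Casselman's criterion, the central exponents of $r_k(\tau_K\ab{1/2}\rtimes\pi_t)$ on $\GL_k(F)$ are at least $\ab{-1/2}$. Equality occurs only when the factor on $\GL_k(F)$ is a product of duals of entire factors of $\tau_K\ab{1/2}$. By \eqref{eq expansion}, the $\delta\ab{y-1/2}$-part of $\Sigma_\psi$ is therefore $\Sigma_{\psi-\delta\boxtimes S_2}$ if $y=0$ and $\delta\subset\phi_2$, and is zero otherwise. Lemma \ref{lem Jacquet} gives (1). It also shows that $\Sigma_{\psi-\delta\boxtimes S_2}$ has no descent below $W_{-k}$.

We prove (2) and (3) by induction on $\dim\phi_2$. A constituent $\sigma$ of $J$ which is not a discrete series representation embeds in some $\delta\ab{y}\rtimes\sigma'$ with $y\leq0$ and $\sigma'$ irreducible. By (1) and the induction hypothesis, $y=0$, $\delta\subset\phi_2$, and $\sigma'$ is tempered with $\phi_{\sigma'}\supset\phi_2-\delta$. So $\sigma$ is tempered and $\phi_\sigma=\phi_{\sigma'}\oplus\delta\oplus\delta\supset\phi_2$. It remains to prove (3), which implies (2) for the other constituents.

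By Lemma \ref{lem semisimple}, $J$ is a direct sum of irreducible tempered representations. These have no higher $\Ext$ with a discrete series representation $\sigma$ (\cite{Mey06}). So the multiplicity of $\sigma$ in $J$ is the Euler characteristic of $\Ext^*(J,\sigma)$. This is additive in $\Sigma_\psi$ by Theorem \ref{thm GGP}(1). By \eqref{eq expansion} and Lemma \ref{lem standard}, it equals
\[ \sum_K(-1)^{|K|}\sum_{\pi_t}\ep_{\pi_t}(\phi_K\otimes S_2)\,m(\pi_t,\sigma), \]
where $\pi_t$ runs over the packet of $\phi_1\oplus\phi_K\otimes S_2$. Let $B$ be the set of irreducible summands of $\phi_\sigma$, and put $B_\sigma=\{\delta\in B\mid\ep_\sigma(\delta)\neq\chi(\delta,\phi_1)\}$. By Theorem \ref{thm GGP}(2), Lemma \ref{lem chi} and (A1), the inner sum is $(-1)^{|K\cap B|}$ if $K\cap B=B_\sigma$, and is zero otherwise. The multiplicity is therefore
\[ \sum_{K\cap B=B_\sigma}(-1)^{|K\setminus B|}. \]
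This vanishes if some summand of $\phi_2$ lies outside $B$. If $\phi_2\subset\phi_\sigma$, it is $1$ when $B_\sigma$ consists of summands of $\phi_2$, and $0$ otherwise.
\end{proof}

\begin{prop}\label{prop base}
Theorem \ref{thm descent} holds for $\psi=\phi_1\oplus\phi_2\boxtimes S_2$ of good parity.
\end{prop}
\begin{proof}
We prove Part (1) of the theorem and, for adapted $\psi$, the identity
\begin{equation}\label{eq total}
D(\Sigma_\psi)=\sum_{\sigma\in\Pi_{\psi^\flat},\ \ep_\sigma\text{ admissible}}\sigma.
\end{equation}
Part (2) then follows from Lemmas \ref{lem semisimple} and \ref{lem necessary}. By (A2), adding two copies of $\delta\boxtimes S_2$ to $\psi$ induces $\Sigma_\psi$ by $\delta\boxtimes S_2$, and induces the right side of \eqref{eq total} by $\delta$. By Lemma \ref{lem Leibniz}, we may therefore assume that $\phi_2$ is multiplicity free.

If $W$ is the smallest space with $J_W(\Sigma_\psi)\neq0$, then $n(W)\geq\dim\phi_2$ by Proposition \ref{prop first}(2). This is Part (1). Now let $\psi$ be adapted and $W=W_\psi$. Each constituent of $D(\Sigma_\psi)$ has a tempered parameter containing $\phi_2$. Comparing dimensions and determinants, this parameter is $\psi^\flat$. If $\psi^\flat$ is multiplicity free, then \eqref{eq total} is Proposition \ref{prop first}(3).

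Otherwise $\phi_0$ is a character contained in $\phi_2$. The members of $\Pi_{\psi^\flat}$ are then the two summands of $\phi_0\rtimes\sigma'$, as $\sigma'$ runs over the discrete packet of $\phi_2-\phi_0$. The two summands have opposite signs at $\phi_0$, and each has $\phi_0$-part $\sigma'$. By Proposition \ref{prop first}(1) and the case just proved, the $\phi_0$-part of $D(\Sigma_\psi)$ is the sum of all these $\sigma'$. So exactly one summand of each $\phi_0\rtimes\sigma'$ occurs, with multiplicity one. By Lemma \ref{lem necessary}, it is the admissible one.
\end{proof}

\subsection{The general case}
We first restate Theorem \ref{thm descent}(2) as an identity for the $\Theta(\psi_1,\psi_2)$. For any $\psi$ of the type of $\VV$, put $\nu(\psi)=\chi(\phi_{\odd},\phi_{\even})$. When $\psi_1^-\oplus\psi_2^-\in\Psi(\WW)$, put
\[ E(\psi_1,\psi_2)=\nu(\psi_1)\nu(\psi_2)\,\Theta(\psi_1^-,\psi_2^-). \]
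For a splitting of an adapted $\psi$, put
\[ E^\flat(\psi_1,\psi_2)=\tfrac12\bigl(E(\psi_1\oplus\phi_0\boxtimes S_2,\psi_2)+E(\psi_1,\psi_2\oplus\phi_0\boxtimes S_2)\bigr). \]

\begin{lemma}\label{lem restate}
Let $\psi$ be adapted, and suppose that $D(\pi)$ has finite length for all $\pi\in\Pi_\psi$. Then Theorem \ref{thm descent}(2) holds in the Grothendieck group if and only if $D\,\Theta(\psi_1,\psi_2)=E^\flat(\psi_1,\psi_2)$ for all splittings of $\psi$.
\end{lemma}
\begin{proof}
Put $\widetilde\psi=\psi\oplus\phi_0\boxtimes S_2$, so that $\widetilde\psi^-=\psi^\flat$. Let $\widetilde\psi=\psi_1'\oplus\psi_2'$ be a splitting and let $\ep$ be a character of $\psi^\flat$. Write $\nu(\widetilde\psi)=c\,\nu(\psi_1')\nu(\psi_2')$, where $c$ is the product of the two cross terms. From the definition of $\ep^\sharp$ and the relation $\ep(\psi^\flat)=1$,
\[ \ep^\sharp(\psi_2')=c\,\ep((\psi_2')^-),\qquad \ep^\sharp(s_{\widetilde\psi})=\nu(\widetilde\psi)\,\ep(s_{\psi^\flat}). \]
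Hence $E(\psi_1',\psi_2')=\sum_\sigma\ep_\sigma^\sharp(\psi_2')\,\ep_\sigma^\sharp(s_{\widetilde\psi})\,\sigma$, summed over $\Pi_{\psi^\flat}$. Averaging over the two positions of $\phi_0\boxtimes S_2$ gives
\[ E^\flat(\psi_1,\psi_2)=\sum_{\ep_\sigma\text{ admissible}}\ep_\sigma^\sharp(\psi_2)\,\ep_\sigma^\sharp(s_\psi)\,\sigma. \]
Compare this with the definition of $\Theta(\psi_1,\psi_2)$ and apply Fourier inversion.
\end{proof}

The next lemma says that $E^\flat$ obeys the same recursions as $\Theta$.

\begin{lemma}\label{lem recursion}
Let $\psi_1\oplus\psi_2$ be a splitting of an adapted parameter. For any Speh representation $v$,
\[ v^-\rtimes E^\flat(\psi_1,\psi_2)=E^\flat(\psi_1\oplus v\oplus v^\vee,\psi_2). \]
If $u=\delta\boxtimes S_b$ is as in \S\ref{sec ends} and $b\geq2$, then
\[ u^-\ab{1/2}\rtimes E^\flat(\psi_1,\psi_2)=E^\flat(\psi_1\oplus u^A,\psi_2)+\eta_u(\psi_1)\,E^\flat(\psi_1\oplus u^D,\psi_2). \]
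\end{lemma}
\begin{proof}
All these parameters are adapted with the same $\phi_0$, and $\eta_u(\phi_0\boxtimes S_2)=1$ because $b\geq2$. So it suffices to prove both identities for $E$. The first follows from (A2) and Lemma \ref{lem chi}.

For the second, note that $(u^A)^-=(u^-)^A$ and $(u^D)^-=(u^-)^D$. Theorem \ref{thm ends}(1), for the tower $\WW$ and for $u^-$, gives
\[ u^-\ab{1/2}\rtimes\Theta(\psi_1^-,\psi_2^-)=\Theta((\psi_1\oplus u^A)^-,\psi_2^-)+\eta_{u^-}(\psi_1^-)\,\Theta((\psi_1\oplus u^D)^-,\psi_2^-). \]
Let $m$ be the number of summands $\delta\boxtimes S_{b'}$ of $\psi_1$ with $b'\not\equiv b\bmod2$. Lowering reduces each $\min(b,b')$ by one, so $\eta_{u^-}(\psi_1^-)=(-1)^m\eta_u(\psi_1)$. Adding $u^A$ to $\psi_1$ adds $\delta\oplus\delta$ to one of $\phi_{\odd}$ and $\phi_{\even}$, so $\nu(\psi_1\oplus u^A)=\nu(\psi_1)$. Adding $u^D$ adds $\delta\otimes S_2$ to the one with the parity of $b$, so $\nu(\psi_1\oplus u^D)=(-1)^m\nu(\psi_1)$ by Lemma \ref{lem chi}. The two factors $(-1)^m$ cancel.
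\end{proof}

\begin{proof}[Proof of Theorem \ref{thm descent}]
List the integers $b$ of the irreducible summands of $\psi$ in decreasing order. We use induction on this list, ordered lexicographically. We prove Part (1) and, for adapted $\psi$, the finite length of the $D(\pi)$ and the identity of Lemma \ref{lem restate}.

Suppose that $\psi$ has a summand $v$ which is not of good parity. In any splitting, one of the two parts contains $v\oplus v^\vee$. All the claims follow from those for $\psi-v-v^\vee$, by (A2) and Lemmas \ref{lem Leibniz} and \ref{lem recursion}. So assume that $\psi$ has good parity. By Proposition \ref{prop base}, we may also assume that $\psi$ has a summand $w=\delta\boxtimes S_{b+1}$ with $b\geq2$. Put
\[ u=\delta\boxtimes S_b,\qquad v=\delta\boxtimes S_{b-1},\qquad \psi'=\psi-w+v. \]
Then $\psi'\oplus u^A=\psi\oplus v\oplus v$, and the induction hypothesis applies to $\psi'$ and to $\psi'\oplus u^D$. If $\psi$ is adapted, so are all these parameters, with the same $\phi_0$. Moreover
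\[ \dim(\psi'\oplus u^A)^-=\dim(\psi'\oplus u^D)^-=\dim(\psi')^-+2\dim u^-. \]

By Theorem \ref{thm ends}(2) and (3), each member of $\Pi_{\psi\oplus v\oplus v}$ either lies in $\Pi_{\psi'\oplus u^D}$ or is a constituent of $u\ab{1/2}\rtimes\pi'$ for some $\pi'\in\Pi_{\psi'}$. By Lemma \ref{lem Leibniz} and the exactness of descent, Part (1) and finite length hold for $\psi\oplus v\oplus v$. For $\pi\in\Pi_\psi$, the representation $v\rtimes\pi$ is a sum of members of this packet. By Lemma \ref{lem Leibniz}, $v^-\rtimes J_W(\pi)$ is a subquotient of $J_{W_{+k}}(v\rtimes\pi)$, where $k=\dim v^-$. So Part (1) and finite length hold for $\psi$ as well.

Now let $\psi=\psi_1\oplus\psi_2$ be a splitting of an adapted $\psi$. By symmetry we may assume $w\subset\psi_1$. Put $\psi_1'=\psi_1-w+v$. By (A2) and Theorem \ref{thm ends}(1),
\[ v\rtimes\Theta(\psi_1,\psi_2)=u\ab{1/2}\rtimes\Theta(\psi_1',\psi_2)-\eta_u(\psi_1')\,\Theta(\psi_1'\oplus u^D,\psi_2). \]
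Apply the descent to $W_{\psi\oplus v\oplus v}$. Lemma \ref{lem Leibniz}, the induction hypothesis and Lemma \ref{lem recursion} give
\begin{align*}
v^-\rtimes D\,\Theta(\psi_1,\psi_2)&=u^-\ab{1/2}\rtimes E^\flat(\psi_1',\psi_2)-\eta_u(\psi_1')\,E^\flat(\psi_1'\oplus u^D,\psi_2)\\
&=E^\flat(\psi_1'\oplus u^A,\psi_2)\\
&=v^-\rtimes E^\flat(\psi_1,\psi_2).
\end{align*}
By Lemma \ref{lem cancel}, $D\,\Theta(\psi_1,\psi_2)=E^\flat(\psi_1,\psi_2)$.
\end{proof}

\section{Applications}\label{sec appl}

\subsection{Branching laws for entire packets}
The pair $(\psi,\psi^\flat)$ is relevant in the sense of \cite[\S3]{GGP20}. Conjecture 7.1 of that paper predicts that if two representations of Arthur type have non-zero multiplicity, then they lie in the packets of some relevant pair. At the first descent, we obtain this together with the exact multiplicities.

\begin{cor}\label{cor branching}
Let $\psi\in\Psi(\VV)$ be adapted, and let $\sigma$ be any irreducible representation of $\OO(W_\psi)$. Then $\sum_{\pi\in\Pi_\psi}m(\pi,\sigma)$ is $1$ if $\sigma\in\Pi_{\psi^\flat}$ and $\ep_\sigma$ is admissible, and is $0$ otherwise. In particular, if $\dim\psi^-$ is even and $\psi'$ is any Arthur parameter of $\OO(W_\psi)$, then
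\[ \sum_{\pi\in\Pi_\psi}\ \sum_{\sigma\in\Pi_{\psi'}}m(\pi,\sigma)=|\Pi_{\psi^-}\cap\Pi_{\psi'}|. \]
\end{cor}
\begin{proof}
Sum Theorem \ref{thm descent}(2) over all $\ep$.
\end{proof}

The right side can be computed by the algorithms of \cite{HLL26}. Conversely, every Arthur parameter of $\OO(W)$ has the form $\psi^-$ for a suitable tower $\VV$. So a formula for Bessel multiplicities of entire packets must contain a formula for all their intersection numbers.

\subsection{The most generic member}
For tempered $\psi$ and $\chi_\WW=1$, the functor $D$ is a Whittaker functor. In that case Theorem \ref{thm descent} is the known statement that only the member with trivial character is generic. Iterating the theorem gives a non-tempered version.

\begin{cor}\label{cor generic}
Suppose that $\chi_\VV=\chi_\WW=1$ and that each $\phi_b$ has even dimension and trivial determinant. Let $N$ be the largest $b$ with $\phi_b\neq0$. Let $D^N$ be the composite of the first descents attached to $\psi,\psi^-,(\psi^-)^-,\dots$, taken alternately to the towers $\WW$ and $\VV$. Then exactly one $\pi\in\Pi_\psi$ has $D^N(\pi)\neq0$. For this $\pi$, the space $D^N(\pi)$ is one-dimensional, and
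\[ \ep_\pi(\delta\boxtimes S_b)=\prod_{b'\not\equiv b\bmod 2}\chi(\delta,\phi_{b'})^{\min(b,b')}. \]
\end{cor}
\begin{proof}
Each parameter in the sequence is adapted with $\phi_0=0$, and after $N$ steps the parameter is $0$. So $D^N(\Sigma_\psi)$ is the trivial representation of $\OO(0)$ or $\OO(1)$. The factor $\chi(\delta,\phi_{b'})$ enters the character once for each step at which both $\delta\boxtimes S_b$ and $\phi_{b'}\boxtimes S_{b'}$ are still present. There are $\min(b,b')$ such steps.
\end{proof}

If the local root numbers in this formula are replaced by global ones, it becomes Arthur's sign character $\ep_\psi$ of \cite[\S1.5]{Art13}. The exponent $\min(b,b')$ in that character thus appears locally as a count of descents.

\end{document}
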